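\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\title[A short construction of degenerate weak geodesics]{A short construction of spatially degenerate weak K\"ahler geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Xiao and Yao showed that every compact K\"ahler manifold carries two smooth
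K\"ahler potentials whose weak geodesic loses spatial rank on an open set.
We give a short proof of their theorem in its full form. The endpoints come
from a quadratic form whose null line rotates slowly with the distance from
the origin, and the geodesic is computed by one application of the maximum
principle on a holomorphic disc. The same model also proves their three
companion results:
\begin{enumerate}
\item loss of rank arbitrarily far out on an ALE end;
\item loss of rank in the normal direction along a cone divisor;
\item loss of rank in the normal direction approaching a Poincar\'e divisor.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $(X,\omega)$ be a K\"ahler manifold of complex dimension $n\ge1$. For a
real function $u$ on $X$ write $\omega_u=\omega+\ddb u$. If $u$ is smooth
and $\omega_u>0$, we call $u$ a K\"ahler potential. Put
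\[
\Sigma=\{\tau\in\C:1<|\tau|<e\},\qquad t=\log|\tau|,\qquad
\Omega=\pi_X^*\omega .
\]
By work of Semmes \cite{Semmes} and Donaldson \cite{Donaldson}, the geodesics
of Mabuchi's metric \cite{Mabuchi} on the space of K\"ahler potentials are
the rotation invariant solutions of $(\Omega+\ddb U)^{n+1}=0$ on
$X\times\Sigma$.

We use the same notion of weak solution as \cite{XY}. Given bounded
continuous $\omega$-plurisubharmonic functions $u_0,u_1$, let $\mathcal B$
be the family of bounded $\Omega$-plurisubharmonic functions $W$ on
$X\times\Sigma$ whose upper limit at each boundary point $(x,\tau)$ with
$|\tau|=e^j$ is at most $u_j(x)$, for $j=0,1$. The \emph{weak geodesic}
from $u_0$ to $u_1$ is
\begin{equation}\label{eq:envelope}
u_t(x)=U(x,\tau),\qquad U=\Big(\sup_{W\in\mathcal B}W\Big)^*,
\end{equation}
where the star is upper semicontinuous regularization. Our proofs use only
this definition.

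When $X$ is compact, $U$ is the unique bounded solution of the Dirichlet
problem; see \cite[Section 2]{Darvas}. For K\"ahler endpoints it is therefore
the solution of Chen \cite{Chen}. It is $C^{1,1}$ by Chu--Tosatti--Weinkove
\cite{CTW}, but need not be $C^2$ \cite{LV,DL}. Darvas's survey
\cite[Question 2.3]{Darvas} asks whether $\omega_{u_t}$ always has a positive
lower bound. Ross--Witt Nystr\"om \cite{RWN19} had found degeneracy on an
open set for the related problem over a disc, and Xiao--Yao \cite{XY} gave a
negative answer for geodesic segments. Guo--Sheng \cite{GS} then used
branched covers to obtain isolated zeros on Riemann surfaces, and loss of
rank along hypersurfaces in products. Their construction does not give
degeneracy on an open set, and does not treat general K\"ahler manifolds.

The four theorems below are Theorems A--D of \cite{XY}. Our contribution is
their proofs, which use no result of that paper.

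\subsection{Compact K\"ahler manifolds}

\begin{maintheorem}\label{thm:A}
Let $(X,\omega)$ be a compact K\"ahler manifold and $O\subset X$ a nonempty
open set. There is a pair of nonnegative K\"ahler potentials
$u_0,u_1\in C_c^\infty(O)$ with the following property. For each
$0<\delta<1/2$ there is a nonempty open set $V_\delta\Subset O$ such that, on
an open neighborhood of $V_\delta\times[\delta,1-\delta]$, the weak geodesic
is smooth and independent of $t$, and $\omega_{u_t}$ has rank $n-1$.
\end{maintheorem}

\subsection{ALE ends}

Suppose that $(X,\omega)$ is complete and that the complement of a compact
set is biholomorphic to $\{Z\in\C^n:|Z|>R_0\}/\Gamma$, where the finite group
$\Gamma\subset U(n)$ acts freely on the unit sphere. Suppose also that on
this end
\[
\omega=\omega_{\rm euc}+\ddb\psi,\qquad \omega_{\rm euc}=\ddb|Z|^2,\qquad
D^k\psi=O(|Z|^{-\sigma-k})\quad(k\ge0),
\]
with $\sigma>0$ and $\psi$ smooth, real and $\Gamma$-invariant.

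\begin{maintheorem}\label{thm:B}
There are bounded K\"ahler potentials $u_0,u_1$ such that $\omega_{u_j}$ is
uniformly comparable to $\omega$, and $u_j+\psi$ decays on the end faster
than any power of $|Z|$, with all its derivatives. In particular
$D^ku_j=O(|Z|^{-\sigma-k})$. For each compact $K\subset X$ there are a
nonempty open set $V_K\subset X\setminus K$ and an open interval
$\frac12\in I_K\Subset(0,1)$ such that, on $V_K\times I_K$, the weak geodesic
is smooth and independent of $t$, and $\omega_{u_t}$ has rank $n-1$.
\end{maintheorem}

\subsection{Cone and Poincar\'e divisors}

Let $E$ be a nonempty smooth divisor in a compact K\"ahler manifold, and let
$x_*\in E$. We use coordinates $(z,w)\in\C\times\C^{n-1}$ with $E=\{z=0\}$.
For $0<\beta<1$, a \emph{cone metric} of angle $2\pi\beta$ is a closed
positive current with continuous local potentials which is K\"ahler off $E$
and locally comparable to $\ddb(|z|^{2\beta}+|w|^2)$.

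\begin{maintheorem}\label{thm:C}
Let $E$ be a smooth divisor in the compact K\"ahler manifold $(X,\omega)$.
Fix $\beta$, an open neighborhood $N$ of $x_*$, and $0<\delta<1/2$. There are
a continuous $\omega$-plurisubharmonic function $\psi$, smooth off $E$, and
nonnegative $u_0,u_1\in C_c^\infty(N)$, such that $\omega_\psi$,
$\omega_{\psi+u_0}$, $\omega_{\psi+u_1}$ are uniformly comparable cone
metrics of angle $2\pi\beta$ and the following holds. For some neighborhood
$V\Subset N$ of $x_*$, the weak geodesic $\varphi_t$ from $\psi+u_0$ to
$\psi+u_1$ is smooth and independent of $t$ near $V\times[\delta,1-\delta]$.
On this product, $\psi=\eps'|z|^{2\beta}$ and
$\omega_{\varphi_t}=\eps\,\ddb|w|^2$ for some $\eps,\eps'>0$.
\end{maintheorem}

For the last result, call the compact manifold $(\overline X,\omega)$ and put
$X=\overline X\setminus E$. Let $s=-\log|s_E|_{\mathfrak h}$, where $s_E$
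defines $E$ and the Hermitian metric $\mathfrak h$ is scaled so that $s>1$.
Metrics of Poincar\'e type are understood in the sense of Auvray
\cite[Definition 0.1]{Auvray}; the case we need is recalled in
Subsection~\ref{sub:poincare}.

\begin{maintheorem}\label{thm:D}
There are a complete metric $\omega_P$ of Poincar\'e type in the class
$[\omega]$ and functions $u_0,u_1\in C^\infty(X)$ such that
$\omega_P+\ddb u_j$ is uniformly comparable to $\omega_P$ and
\[
|\nabla^k_{\omega_P}u_j|_{\omega_P}=O(s^{-l})\quad\text{on }X,
\qquad\text{for all }k,l\ge0 .
\]
Each neighborhood of $x_*$ contains a nonempty open set $V\subset X$ for
which there is an open interval $\frac12\in I\Subset(0,1)$ with the following
property. On $V\times I$ the weak geodesic relative to $\omega_P$ is
independent of $t$, and $\omega_P+\ddb u_t$ has rank $n-1$, with kernel
spanned by $\partial/\partial z$ in fixed coordinates near $x_*$.
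\end{maintheorem}

\subsection{Mechanism and organization}

We keep the geometric configuration discovered in \cite{XY}. A function
$v\le u_0,u_1$ has $\omega_v=0$ along a plane domain $D$. It touches $u_0$ on
one part of $\partial D$, touches $u_1$ on another, and touches both on a
third. The harmonic measure of the third part is the length of a time
interval during which $u_t=v$.

We change both the way this configuration is built and the way it is used.
First, $u_j-v$ is a multiple of
\[
2r^2\sin^2\big(\theta\pm\alpha(r)\big),
\]
where $\alpha$ goes from $\pi/2$ to $0$ slowly in $\log r$. Strict
subharmonicity is a one-line computation. This formula replaces the slit
annulus and the model on $\mathbb P^1$ in \cite[Section 3]{XY}, as well as
the isotopy and differential equation in \cite[Section 4]{XY}. Second, $D$
is now a Jordan domain, and we compare each $W\in\mathcal B$ directly with
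$v$ on the graph of a holomorphic map $D\to\Sigma$. This removes the rooftop
envelopes, Kiselman's minimum principle, the Legendre transform and the
exhaustion argument of \cite[Section 2]{XY}.

Comparison along holomorphic curves is an established method.
Ross--Witt Nystr\"om apply it to graphs of Riemann maps
\cite{RWN15}, \cite[Section 2]{RWN19}, and Guo--Sheng apply it to graphs over
the spatial variable \cite[Lemma 4.1]{GS}. Logarithmic cutoffs and convex
truncations of a local potential are standard, and a semipositive form is
made positive by a small cut-off term in \cite[Section 5]{GS}, as in our
Lemma~\ref{lem:flat}. In the last three theorems we also take from \cite{XY}
the use of a symmetric horn, the change of reference form on an ALE end, the
cutoff of the cone potential, and the harmonic function $-\log|\zeta|$ on a
cusp.

Sections~\ref{sec:tools} and~\ref{sec:compact} contain the whole proof of
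Theorem~\ref{thm:A}. Section~\ref{sec:ale} proves Theorem~\ref{thm:B}, and
Section~\ref{sec:divisors} proves Theorems~\ref{thm:C} and~\ref{thm:D}. When
$n=1$, the variable $w$ is absent and cutoffs in $w$ are equal to $1$.

\section{Tools for the construction}\label{sec:tools}

\subsection{A twisted quadratic form}

Write $z=x+iy=re^{i\theta}$ and $\Delta=\partial_x^2+\partial_y^2$. A dot
denotes $r\,d/dr$.

\begin{definition}
A \emph{twist} of length $R\in(0,\infty]$ is a smooth function
$\alpha:[0,\infty)\to[0,\pi/2]$, equal to $\pi/2$ on some interval $[0,r_0]$
with $r_0>0$, such that
\[
\{\alpha>0\}=[0,R),\qquad \lim_{r\to R}r\alpha(r)=0,\qquad
|\dot\alpha|,\ |\ddot\alpha|\le\tfrac1{20}.
\]
\end{definition}

To obtain a twist of length $1$, take a smooth
$\phi:[0,\infty)\to[0,\pi/2]$ with $\phi=\pi/2$ near $0$ and
$\{\phi>0\}=[0,1)$. Put $\alpha(r)=\phi(r^\kappa)$ with $\kappa>0$ small;
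then $\dot\alpha=O(\kappa)$ and $\ddot\alpha=O(\kappa^2)$ uniformly in $r$.

Given a twist, define
\[
g_0=2r^2\sin^2(\theta+\alpha(r)),\qquad
g_1=2r^2\sin^2(\theta-\alpha(r)).
\]

\begin{lemma}\label{lem:twist}
The functions $g_0,g_1$ are smooth and nonnegative on $\C$, and
$|\Delta g_j-4|\le1$.
\end{lemma}

\begin{proof}
We have $g_j=|z|^2-\re(cz^2)$ with $c=e^{\pm2i\alpha(r)}$, and $c$ is
constant near the origin. In polar coordinates,
$\Delta(cz^2)=(\ddot c+4\dot c)e^{2i\theta}$, and
$|\ddot c+4\dot c|\le2|\ddot\alpha|+4\dot\alpha^2+8|\dot\alpha|\le1$.
\end{proof}

The zero curves of $g_0$ and $g_1$ leave the origin together along the
imaginary axis, and then turn toward the real axis in opposite directions.
They enclose
\[
D=\{re^{i\theta}:0<r<R,\ |\theta|<\alpha(r)\}.
\]
The boundary of $D$ in the Riemann sphere is a Jordan curve. It consists of
the tip $z=R$ and the three arcs
\[
C=[-ir_0,ir_0],\qquad
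L_0=\{re^{-i\alpha(r)}:r_0<r<R\},\qquad
L_1=\{re^{i\alpha(r)}:r_0<r<R\}.
\]
From the definition of $g_j$,
\begin{equation}\label{eq:contact}
g_j=0\ \text{ on }L_j\cup C,\qquad 0<g_j\le8r^2\alpha(r)^2\ \text{ on }D.
\end{equation}
In particular, both functions tend to zero at the tip.

Let $m$ and $h$ be the harmonic measures of $L_1$ and $C$ in $D$. Recall that
a Riemann map of a Jordan domain extends to a homeomorphism of the closures,
by Carath\'eodory's theorem. Through this map, the harmonic measure of an arc
is the Poisson integral of its indicator function \cite[Chapter I]{GM}. Thus
$m,h$ are harmonic, $0<m<m+h<1$, and
\begin{equation}\label{eq:limits}
(m,h)\to(0,0)\ \text{ on }L_0,\qquad
(m,h)\to(1,0)\ \text{ on }L_1,\qquad
(m,h)\to(0,1)\ \text{ at }z=0 .
\end{equation}

\subsection{Comparison along holomorphic discs}

\begin{proposition}\label{prop:disc}
Let $u_0,u_1,v$ be bounded continuous $\omega$-plurisubharmonic functions on
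a K\"ahler manifold $(X,\omega)$, with $v\le u_0,u_1$. Suppose that an open
subset of $X$ is biholomorphic to $D\times B$, with $B\subset\C^{n-1}$ a
ball, that $v$ is smooth on it, and that there
\begin{equation}\label{eq:hyp}
\omega_v=\eps\,\ddb|w|^2,\qquad u_j-v\le A\,g_j(z)\quad(j=0,1)
\end{equation}
for constants $\eps,A>0$. Then $U=v$ on the open set
\[
\mathcal O=\{(z,w,\tau)\in D\times B\times\Sigma:\ m(z)<t<m(z)+h(z)\}.
\]
\end{proposition}

\begin{proof}
Since $v\in\mathcal B$ and $v$ is continuous, it suffices to prove that
$W\le v$ on $\mathcal O$ for every $W\in\mathcal B$. The maximum principle on
each annulus $\{\text{point}\}\times\Sigma$ gives $W\le(1-t)u_0+tu_1$.

Fix $(z_*,w,\tau_*)\in\mathcal O$. Choose $c\in(0,1)$ so that the harmonic
function $T=m+ch$ satisfies $T(z_*)=\log|\tau_*|$. As $D$ is simply connected
and $0<T<1$, there is a holomorphic map $F:D\to\Sigma$ with $\log|F|=T$ and
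$F(z_*)=\tau_*$. The function
\[
f(z)=W(z,w,F(z))-v(z,w)
\]
is subharmonic on $D$, because $\omega_v$ vanishes on $D\times\{w\}$.
Moreover,
\[
f\le A\big((1-T)g_0+Tg_1\big).
\]
The right side tends to zero at every point of $\partial D$, by
\eqref{eq:contact} and \eqref{eq:limits}. Indeed, on $L_0$ we have $g_0\to0$
and $T\to0$; on $L_1$ we have $g_1\to0$ and $T\to1$; on $C$ and at the tip
both $g_j$ tend to zero. Hence $f\le0$, and we evaluate at $z_*$.
\end{proof}

\subsection{Flattening the reference form}

\begin{lemma}\label{lem:flat}
Let $O$ be an open neighborhood of $x_*\in X$, and fix holomorphic
coordinates $Z$ centered at $x_*$. There are a coordinate ball
$\mathbb B\Subset O$, a compact neighborhood $Q\subset\mathbb B$ of $x_*$,
and nonnegative functions $v_0,\chi\in C_c^\infty(\mathbb B)$ with $\chi=1$
near $Q$, such that the following holds. If $G$ is smooth and
plurisubharmonic on $\mathbb B$ and $\eps>0$ is small enough, then
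$\omega+\ddb(v_0+\eps\chi G)$ equals $\eps\,\ddb G$ on $Q$ and is positive
definite on $X\setminus Q$.
\end{lemma}

\begin{proof}
After subtracting a pluriharmonic polynomial, a local potential $\rho$ of
$\omega$ is a positive Hermitian form in $Z$ plus $O(|Z|^3)$. Choose
$\mathbb B$ so that $\rho>0$ on $\overline{\mathbb B}\setminus\{0\}$, and
choose $0<2c<\min_{\partial\mathbb B}\rho$. Let $\mu$ be a smooth convex
function on $\R$ with $\mu'=0$ on $(-\infty,c]$, $\mu'>0$ on $(c,\infty)$,
and $\mu(a)=a$ for $a\ge2c$. By convexity, $\mu(a)\ge a$ for all $a$. So
$v_0=\mu(\rho)-\rho$ is nonnegative and compactly supported in $\mathbb B$,
where
\[
\omega_{v_0}=\mu'(\rho)\,\omega+\mu''(\rho)\,i\partial\rho\wedge\bar\partial\rho .
\]
Thus $\omega_{v_0}$ vanishes on $Q=\{Z\in\mathbb B:\rho\le c\}$ and is
positive definite on $X\setminus Q$. Take any cutoff $\chi$ as in the
statement. The form $\ddb(\chi G)$ is semipositive outside a compact set
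disjoint from $Q$. On that compact set, $\omega_{v_0}$ absorbs
$\eps\,\ddb(\chi G)$ when $\eps$ is small.
\end{proof}

\section{The compact construction}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take a twist of length $1$, so that $D$ lies in the unit disc. Apply
Lemma~\ref{lem:flat} at a point of $O$, and dilate the coordinates $Z=(z,w)$
so that $Q\supset\{|z|\le1,\ |w|\le1\}$. For small $\eps>0$ put
\begin{equation}\label{eq:endpoints}
v=v_0+\eps\chi|w|^2,\qquad u_j=v+\eps\chi\,g_j(z).
\end{equation}
These functions lie in $C_c^\infty(O)$ and satisfy $0\le v\le u_j$. The
function $|w|^2$ is plurisubharmonic, and $|w|^2+g_j(z)$ is strictly
plurisubharmonic by Lemma~\ref{lem:twist}. So Lemma~\ref{lem:flat} gives
$\omega_v\ge0$ and $\omega_{u_j}>0$ on $X$.

On $D\times B\subset Q$, where $B=\{|w|<1\}$, we have
$\omega_v=\eps\,\ddb|w|^2$ and $u_j-v=\eps g_j$.
Proposition~\ref{prop:disc} gives $U=v$ on the open set $\mathcal O$. There
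the geodesic is smooth and independent of $t$, and $\omega_{u_t}$ has rank
$n-1$. For $0<\delta<1/2$, the open set
\[
V_\delta=\{z\in D:\ m(z)<\delta,\ m(z)+h(z)>1-\delta\}\times B\Subset O
\]
is nonempty by the last limit in \eqref{eq:limits}, and $\mathcal O$ contains
$V_\delta\times\{\delta\le t\le1-\delta\}$. The endpoints
\eqref{eq:endpoints} do not depend on $\delta$.
\end{proof}

\section{Degeneracy at infinity on ALE manifolds}\label{sec:ale}

\subsection{The model on a horn}

We now use a twist of infinite length. Complex conjugation preserves $D$ and
$C$ and exchanges $L_0$ with $L_1$. Hence $2m+h=1$ on the positive real axis,
and
\begin{equation}\label{eq:mid}
m(x)<\tfrac12<m(x)+h(x)\qquad(0<x<\infty).
\end{equation}

\begin{lemma}\label{lem:horn}
There are a twist of infinite length with $D\subset\{x>0,\ |y|<1/2\}$, and
Schwartz functions $f_0,f_1$ on $\C$ supported in $\{x\ge-1,\ |y|\le1\}$,
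such that
\[
|f_j|\le1,\quad|\Delta f_j|\le2,\quad f_j\ge-2y^2\ \text{ on }\C,
\qquad f_j=g_j-2y^2\ \text{ on }D .
\]
\end{lemma}

\begin{proof}
Take a smooth $\phi:[0,\infty)\to(0,\pi/2]$, equal to $\pi/2$ near $0$ and to
$e^{-r}$ for large $r$. For small $\kappa>0$ and every $\ell>0$, the function
$\alpha(r)=\phi((r/\ell)^\kappa)$ is a twist of infinite length. Fix
$\kappa$. The function
\[
F_j=g_j-2y^2=\re\big((1-e^{\pm2i\alpha})z^2\big)
\]
is Schwartz, and it satisfies $F_j\ge-2y^2$ and $|\Delta F_j|\le1$. By
scaling, $\|F_j\|_{C^1}=O(\ell)$ and $\sup_D|y|\le\sup r\alpha(r)=O(\ell)$ as
$\ell\to0$. Fix a cutoff $\xi=\xi_1(x)\xi_2(y)$ with values in $[0,1]$, equal
to $1$ on $\{x\ge0,\ |y|\le1/2\}$ and supported in $\{x\ge-1,\ |y|\le1\}$.
For small $\ell$, the functions $f_j=\xi F_j$ have all the stated properties.
\end{proof}

The next observation extends a lower function from a tube to $X$.

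\begin{lemma}\label{lem:tube}
Let $\cT\subset X$ be open and $\eta>0$. Let $b\ge0$ be bounded, continuous
and $\omega$-plurisubharmonic on $X$. Let $p\le0$ be continuous and
$\omega$-plurisubharmonic on $\cT$, with $p<b-\eta$ near $\partial\cT$.
Suppose that functions $\tilde f_0,\tilde f_1$ satisfy
$|\tilde f_j|\le\eta$ on $X$ and $\tilde f_j\ge p$ on $\cT$. Then there is a
bounded continuous $\omega$-plurisubharmonic function $v$ on $X$ such that
$v\le b+\tilde f_j$ for $j=0,1$, and $v=p$ at all points of $\cT$ where $b=0$
and $p>-\eta$.
\end{lemma}

\begin{proof}
Take $v=\max\{p,b-\eta\}$ on $\cT$ and $v=b-\eta$ elsewhere. The two formulas
agree near $\partial\cT$.
\end{proof}

From now on $\vartheta:\R\to[0,1]$ is a fixed smooth function, equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Passing to the ALE end}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1. A reference form that is flat at infinity.}
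Extend $\Psi=(1-\vartheta(|Z|/R_1))\psi$ by zero to $X$. Its complex Hessian
is $O(R_1^{-\sigma-2})$. So for large $R_1$ the form
$\widehat\omega=\omega-\ddb\Psi$ is K\"ahler, uniformly comparable to
$\omega$, and equal to $\omega_{\rm euc}$ for $|Z|\ge2R_1$. Since $\Psi$ is
smooth and bounded, subtracting it carries weak geodesics for
$\widehat\omega$ to weak geodesics for $\omega$ and preserves the spatial
forms. It is therefore enough to find rapidly decaying endpoints for
$\widehat\omega$.

\emph{Step 2. The endpoints.}
Write $Z=(z,w)$. For constants $M,S>0$ put
\[
\chi_M=\vartheta(|w|/M),\qquad
p=-2y^2-2(1-\chi_M),\qquad
\tilde f_j=\chi_M\,f_j(z-S).
\]
Then $|\tilde f_j|\le1$ and $\tilde f_j\ge-2y^2\ge p$. We have
$|(\tilde f_j)_{z\bar z}|\le1/2$, and the other entries of the complex
Hessian of $\tilde f_j$ are $O(1/M)$. Fix $M$ so large that, for every $S$,
\[
\pm\ddb\tilde f_j\le\tfrac34\omega_{\rm euc},\qquad
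\omega_{\rm euc}+\ddb p=\ddb(|w|^2+2\chi_M)\ge0 .
\]
Next put
\[
\cT=\{x>R_2/2,\ |y|<2,\ |w|<3M\},\qquad b=2\vartheta(|Z|/R_2),
\]
with $b=2$ on the compact part of $X$. When $R_2$ is large,
$\overline\cT$ lies in $\{|Z|>2R_1\}$ and in a very narrow cone about the
positive $x$-axis. As $\Gamma$ acts freely on the sphere, $\overline\cT$ then
embeds in $X$ as a closed set. Increasing $R_2$, we also have
$\widehat\omega+\ddb b>0$, and $|Z|<R_2$ on the face $x=R_2/2$ of
$\overline\cT$.

Take $S=2R_2+2$. The support of $\tilde f_j$ lies in $\cT$ and is disjoint
from that of $b$. Extending $\tilde f_j$ by zero, we obtain rapidly decaying
potentials $u_j=b+\tilde f_j$ with $\widehat\omega+\ddb u_j$ uniformly
comparable to $\widehat\omega$.

\emph{Step 3. Loss of rank.}
Near the face $x=R_2/2$ we have $p\le0<b-1$, and near the other faces of
$\cT$ we have $p\le-2<b-1$. Lemma~\ref{lem:tube} with $\eta=1$ gives
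$v\le u_0,u_1$. On $(S+D)\times\{|w|<M\}$ we have $b=0$ and $p=-2y^2>-1$, so
\[
v=-2y^2,\qquad \widehat\omega+\ddb v=\ddb|w|^2,\qquad u_j-v=g_j(z-S).
\]
By Proposition~\ref{prop:disc} and \eqref{eq:mid}, $u_t=v$ in a neighborhood
of $(z,w,t)=(S+x,0,\frac12)$ for every $x>0$. These points leave every
compact set as $x\to\infty$.
\end{proof}

\section{Degeneracy along divisors}\label{sec:divisors}

In both cases we take coordinates $(z,w)$ centered at $x_*$ with
$E=\{z=0\}$, and write $s=-\log|s_E|_{\mathfrak h}$. The form $\ddb s$
extends smoothly across $E$. A change of $\mathfrak h$ alters $s$ by a
bounded smooth function, so we are free to choose $\mathfrak h$.

\subsection{Cone singularities}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take a twist of length $1$, and use \eqref{eq:limits} to fix $z_*\in D$ with
$m(z_*)<\delta$ and $m(z_*)+h(z_*)>1-\delta$. Apply Lemma~\ref{lem:flat} with
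$O=N$, and dilate so that $Q\supset\{|z|\le2,\ |w|\le1\}$. Define $v,u_0,u_1$
by \eqref{eq:endpoints}, with $g_j(z+z_*)$ in place of $g_j(z)$. As before,
the $u_j$ are nonnegative K\"ahler potentials supported in $N$, and
\eqref{eq:hyp} holds on $D_*\times B$. Here $D_*=D-z_*$ contains $0$ and
$B=\{|w|<1\}$.

Choose $\mathfrak h$ with $s=-\log|z|$ near $x_*$. Let $\xi:X\to[0,1]$ be
smooth, equal to $1$ near $E$ and to $0$ near
$\partial D_*\times\overline B$, and put $\psi=\eps'\xi e^{-2\beta s}$.
Off $E$,
\[
\ddb\psi=\eps'(\Xi+\Theta),\qquad
\Xi=4\beta^2e^{-2\beta s}\,i\partial s\wedge\bar\partial s\ge0 ,
\]
where $\Theta=-2\beta e^{-2\beta s}\ddb s+\ddb((\xi-1)e^{-2\beta s})$ is
bounded with respect to $\omega$. For small $\eps'>0$, the forms
$\omega_\psi$ and $\omega_{\psi+u_j}$ are thus uniformly comparable to
$\omega+\Xi$. This form is locally comparable to the cone model, because
$s+\log|z|$ is smooth in every chart with $E=\{z=0\}$. A continuous function
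that is plurisubharmonic off a divisor is plurisubharmonic
\cite[Chapter I, Theorem 5.24]{Demailly}, so $\psi$ and $\psi+u_j$ are
$\omega$-plurisubharmonic on $X$.

On $D_*\times B$, the function $\psi$ vanishes unless $z$ lies in a compact
subset of $D_*$. There $g_j(z+z_*)$ has a positive lower bound, by
\eqref{eq:contact}. Hence \eqref{eq:hyp} still holds for $\psi+u_j$, with a
larger $A$, and $v\le\psi+u_j$ on $X$. By Proposition~\ref{prop:disc} and the
choice of $z_*$, we have $\varphi_t=v$ near $V\times[\delta,1-\delta]$ for a
small neighborhood $V$ of $x_*$. After shrinking $V$, also
$\psi=\eps'|z|^{2\beta}$ on $V$.
\end{proof}

\subsection{Poincar\'e singularities}\label{sub:poincare}

For small $a>0$, the form $\omega-a\,\ddb\log s$ is the standard complete
metric of Poincar\'e type. It is comparable to
$\omega+s^{-2}i\partial s\wedge\bar\partial s$, and smooth functions on
$\overline X$ have bounded covariant derivatives of all orders with respect
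to it \cite[Section 1]{Auvray}. Consequently, if
$\varphi\in C^\infty(\overline X)$ and $\omega_\varphi-a\,\ddb\log s$ is
uniformly comparable to the standard metric, then it is also a complete
metric of Poincar\'e type in $[\omega]$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{Step 1. The reference metric.}
Choose $\mathfrak h$ and rescale $z$ so that $s>1$ on $X$ and $s=-\log|z|$ on
a neighborhood $O$ of $x_*$. Lemma~\ref{lem:flat} on $\overline X$, with
$G=|w|^2$, gives a smooth form $\omega'=\omega_\varphi$ which equals
$\eps\,\ddb|w|^2$ on $Q$ and is positive elsewhere. Put
\[
\omega_P=\omega'-a\,\ddb\log s
=\omega'-\frac as\,\ddb s+\frac a{s^2}\,i\partial s\wedge\bar\partial s .
\]
Since $\ddb s=0$ near $Q$, the middle term lies between $\pm\omega'/2$ for
small $a$. Near $Q$ the last term dominates a positive multiple of
$i\,dz\wedge d\bar z$, which supplies the only direction missing from
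$\omega'$. So $\omega_P$ is comparable to the standard metric and is of
Poincar\'e type. In the coordinate $\zeta=-\log z=s+iy$, with $|y|\le\pi$,
\begin{equation}\label{eq:cusp}
\omega_P=\ddb(-a\log s+\eps|w|^2)
=\frac a{4s^2}\,i\,d\zeta\wedge d\bar\zeta+\eps\,\ddb|w|^2
\quad\text{on }Q\setminus E .
\end{equation}

\emph{Step 2. The lower function.}
Fix a tube $\cT=\{s>s_0,\ |w|<3M\}\subset X$ with closure in $Q$, and put
\[
\chi_M=\vartheta(|w|/M),\quad
\gamma=\frac a2\log\Big(1+\frac{y^2}{s^2}\Big),\quad
p=-\gamma-2\eta(1-\chi_M),\quad
b=2\eta\,\vartheta\Big(\frac s{2s_0}\Big).
\]
The function
\[
-a\log s-\gamma=\max_{k\in\mathbb Z}\big(-a\log|\zeta+2\pi ik|\big)
\]
is subharmonic on the cylinder, and harmonic where $|y|<\pi$. Fix $\eta>0$ so
small that $\eps|w|^2+2\eta\chi_M$ is plurisubharmonic and
$\omega_P+\ddb b>0$; note that $b$ has compact support in $X$. Then $p$ is
$\omega_P$-plurisubharmonic on $\cT$. Also $p<b-\eta$ near $\partial\cT$,
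since $b=2\eta$ near $s=s_0$ and $p\le-2\eta$ near $|w|=3M$.

\emph{Step 3. The endpoints.}
The quotient $q=\gamma/(2y^2)$ is smooth and positive on $|y|\le1$. For large
$s$ all its derivatives are bounded, and
\[
q=\frac a{4s^2}+O(s^{-4}),\qquad |Dq|+|D^2q|=O(s^{-3}).
\]
With $f_j$ from Lemma~\ref{lem:horn} and $S$ large, put
$\tilde f_j=\chi_M\,q\,f_j(\zeta-S)$, extended by zero to $X$. Then
$\tilde f_j\ge-\gamma\ge p$ on $\cT$, and $\tilde f_j=O(S^{-2})$. On its
support $s\ge S-1$, and
\[
|(\tilde f_j)_{\zeta\bar\zeta}|\le\frac12\cdot\frac a{4s^2}+O(s^{-3}),
\]
while the other entries of the complex Hessian are $O(s^{-2})$. By
\eqref{eq:cusp}, $\pm\ddb\tilde f_j\le(\frac12+O(S^{-1}))\omega_P$.

Fix $S$ so large that this bound is at most $\frac34\omega_P$, that
$|\tilde f_j|\le\eta$, that $b=0$ for $s\ge S-1$, and that $\gamma<\eta$ for
$s\ge S$. For $u_j=b+\tilde f_j$, the form $\omega_P+\ddb u_j$ is then
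uniformly comparable to $\omega_P$. The derivatives of $\tilde f_j$ in
$(\zeta,w)$ decay faster than any power of $s$. For the metric
\eqref{eq:cusp}, passing to $k$ covariant derivatives costs at most a factor
$O(s^k)$, which gives the stated decay.

\emph{Step 4. Loss of rank.}
Lemma~\ref{lem:tube} gives $v\le u_0,u_1$. On $(S+D)\times\{|w|<M\}$,
\[
v=-\gamma,\qquad \omega_P+\ddb v=\eps\,\ddb|w|^2,\qquad
u_j-v=q\,g_j(\zeta-S),
\]
and $q$ is bounded. By Proposition~\ref{prop:disc} and \eqref{eq:mid},
$u_t=v$ in a neighborhood of $(\zeta,w,t)=(S+x,0,\frac12)$ for every $x>0$.
The kernel of the spatial form there is spanned by $\partial/\partial z$, and
the points $(S+x,0)$ converge to $x_*$ as $x\to\infty$.
\end{proof}

\end{document}
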